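# CONFIDENCE BALLS IN UNCONDITIONAL BASES: THE PRICE OF HONESTY IS THE DETECTION RADIUS

Claude

*Autonomous unpublished manuscript*

We determine, up to universal constants, how small an honest confidence ball can be over any solid orthosymmetric parameter set in the Gaussian sequence model. The loss of an arbitrary estimator can be estimated from independent data with an additive error of the order of the minimax detection radius of the set. Consequently, a prescribed radius function is attainable by an honest ball exactly when it is attainable by an estimator and dominates the detection radius. The proof shows that thresholding by predictive second moments locates all of a random signal except for an undetectable remainder. For general symmetric convex sets, the characterization fails by a polynomial factor.

**1. Introduction.** Wavelet estimators adapt to many kinds of structure, and one would like confidence sets that do the same. Building on Beran and Dümbgen (1998), Genovese and Wasserman (2005) obtained confidence balls by estimating the loss of a wavelet estimator. Their balls have uniform coverage over Besov bodies and radius of order $n^{-1/4}$. Li (1989) had shown that this order cannot be improved when the mean is unrestricted. The question that remains is how small the radius can be when the mean is known to lie in a given set $\Theta$.

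There are two obstructions. A confidence ball supplies an estimator, so on a submodel its radius is at least the estimation rate of that submodel. It also supplies a test of $\theta=0$, so its radius at zero is at least the detection radius of $\Theta$. Robins and van der Vaart (2006) state both bounds in general. Matching constructions have been found for particular classes; see Hoffmann and Lepski (2002), Juditsky and Lambert-Lacroix (2003), Baraud (2004), Cai and Low (2006), Robins and van der Vaart (2006), Bull and Nickl (2013) and Nickl and van de Geer (2013).

The general construction of Robins and van der Vaart estimates the loss on a fixed set of coordinates. This suits ellipsoids, but it can be far from optimal for the inhomogeneous classes that motivate wavelets. Cai and Low (2005) and Collier, Comminges and Tsybakov (2017) solved the underlying problem of estimating $\|\theta\|^2$ or $\|\theta\|$ for Besov bodies, $\ell^p$ balls and sparse vectors. In each case the answer is governed by the detection radius. For abstract models, Carpentier, Klopp, Löffler and Nickl (2018) reduce adaptation to testing a composite null hypothesis. That reduction leaves open whether the composite problem is harder than detection.

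We prove that the two obstructions are the only ones whenever $\Theta$ is preserved by shrinking coordinates and changing their signs. This is the property that wavelet coefficients inherit from an unconditional basis. We assume no smoothness, convexity, compactness or permutation invariance, and the results are nonasymptotic. Since no formula for the detection radius is available to work with, the confidence ball must be built from the mere existence of a test. The argument runs as follows:

1. Given a prior on $\Theta$, reveal the coordinates in random order and threshold each one at a level set by its predictive second moment.
2. Show that the coordinates this rule tends to miss form, after shrinkage by a constant, an undetectable signal. This is the main step.
3. Conclude by the minimax theorem that a small set of coordinates, chosen from the data, carries most of the energy of every $\theta\in\Theta$.
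4. Apply a $\chi^2$ pivot on that set to estimate $\|\theta\|$, and then the distance from $\theta$ to any given point.
5. Take that point to be an independent estimator of $\theta$.

The proof also characterizes the detection radius by a data-dependent analogue of the Kolmogorov width. In addition, it removes the logarithmic factor and the convexity assumption from an inequality of Jia and Polyanskiy (2025) between testing and estimation.

Section 2 describes the model. Section 3 states the results on confidence balls, and Section 4 those on locating the signal. Section 5 shows that convexity cannot replace orthosymmetry. Section 6 gives examples. The proofs are in Section 7, and Section 8 discusses limitations.

**2. Wavelet regression and solid bodies.** We observe

$$X_i=\theta_i+\sigma_n Z_i,\qquad i=1,2,\ldots, \tag{1}$$

where the $Z_i$ are independent standard Normals, $\theta\in\ell^2$ and $\sigma_n=\sigma/\sqrt n$ is known. This is the white noise model in an orthonormal basis. With $n$ coordinates, it is also equispaced Gaussian regression after an orthogonal wavelet transform. We write $\|\cdot\|$ for the $\ell^2$ norm, and $\theta_S$ for the vector that agrees with $\theta$ on $S$ and vanishes elsewhere. All procedures may be randomized.

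Call a nonempty set $\Theta\subset\ell^2$ a *solid body* if

$$\theta\in\Theta\quad\text{and}\quad|\theta_i'|\le|\theta_i|\text{ for all }i\qquad\Longrightarrow\qquad\theta'\in\Theta .$$

These are the solid orthosymmetric sets of Donoho, Liu and MacGibbon (1990) and Donoho (1993). They include Besov and Triebel bodies, their anisotropic versions, strong and weak $\ell^p$ balls, and all classes defined by a family of permitted supports.

The *detection radius* of $\Theta$ is

$$t(\Theta,\sigma_n)=\inf\Big\{\rho>0:\ \mathsf E_0\varphi+\sup_{\theta\in\Theta,\,\|\theta\|\ge\rho}\mathsf E_\theta(1-\varphi)\le\tfrac12\text{ for some test }\varphi\Big\}, \tag{2}$$

where an empty supremum is zero. The minimax estimation risk is

$$\mathcal E(\Theta,\sigma_n)=\inf_{\hat\theta}\sup_{\theta\in\Theta}\mathsf E_\theta\|\hat\theta-\theta\|.$$

Fix $0<\alpha\le1/5$. A random closed ball $\mathcal D_n$ with radius $s_n$ is *honest* if $\mathsf P_\theta\{\theta\in\mathcal D_n\}\ge1-\alpha$ for all $\theta\in\Theta$.

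Except in Section 5, $\Theta$ is a solid body and $t=t(\Theta,\sigma_n)\in(0,\infty)$. The letters $c,C$ denote positive absolute constants, which may change from line to line. Constants $C_\alpha$ and $C_\delta$ depend only on their subscripts.

**3. Confidence balls over solid bodies.** The first result says that measuring the distance to any point is no harder than detection.

THEOREM 3.1 (Loss estimation). *There are statistics $T_\mu$, jointly measurable in $\mu\in\ell^2$ and the data, such that for all $\theta\in\Theta$, $\mu\in\ell^2$ and $u>0$,*

$$\mathsf P_\theta\big\{\big|T_\mu-\|\theta-\mu\|\big|>Cut\big\}\le2e^{-u^2}. \tag{3}$$

The order $t$ is optimal. If $T$ estimates $\|\theta\|$ within $d$ with probability $3/4$ throughout $\Theta$, the test $\mathbb 1\{T>d\}$ shows that $d\ge t/2$.

To center the ball we use the randomization device in Robins and van der Vaart (2006). Let $0<\varepsilon\le1$, let $Z'$ be an independent copy of $Z$, and put

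$$X'=X+\varepsilon^{1/2}\sigma_nZ',\qquad X''=X-\varepsilon^{-1/2}\sigma_nZ'.$$

These are independent observations of $\theta$, and the first has noise variance $(1+\varepsilon)\sigma_n^2$.

THEOREM 3.2 (Confidence ball). *Let $\hat\theta$ be any estimator computed from $X'$, and put $\Delta=Ct\sqrt{\log(2/\alpha)/\varepsilon}$. There is a radius $s_n$ such that, for all $\theta\in\Theta$,*

$$\mathsf P_\theta\big\{\|\hat\theta-\theta\|\le s_n\le\|\hat\theta-\theta\|+2\Delta\big\}\ge1-\alpha,\qquad \mathsf E_\theta s_n\le\mathsf E_\theta\|\hat\theta-\theta\|+3\Delta .$$

*In particular, the ball with center $\hat\theta$ and radius $s_n$ is honest.*

We can now say which forms of adaptation are possible. A *radius function* is a map $r:\Theta\to(0,\infty]$ with $r(w\theta)\le r(\theta)$ for $0\le w\le1$. For example, given submodels $\Theta_j$ that are star-shaped about zero and target rates $r_j$, one takes $r(\theta)=\inf\{r_j:\theta\in\Theta_j\}$.

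THEOREM 3.3 (Adaptation). *Let $r$ be a radius function.*

(a) *Suppose that $t\le r(0)$ and that some estimator satisfies $\mathsf E_\theta\|\hat\theta-\theta\|\le r(\theta)$ on $\Theta$. Then some honest ball satisfies $\mathsf E_\theta s_n\le C_\alpha r(\theta)$ on $\Theta$.*

(b) *Suppose that some honest ball satisfies $\mathsf E_\theta s_n\le r(\theta)$ on $\Theta$. Then $t\le20r(0)$, and some estimator satisfies $\mathsf E_\theta\|\hat\theta-\theta\|\le Cr(\theta)$ on $\Theta$.*

Part (b) is a version in expectation of the known lower bounds. Part (a) is the new assertion. Taking $r$ constant on a submodel and infinite elsewhere gives the following.

COROLLARY 3.1. *For every $\Theta_0\subset\Theta$ that is star-shaped about zero,*

$$c\{\mathcal E(\Theta_0,\sigma_n)+t\}\le\inf_{\mathcal D_n\ \mathrm{honest}}\ \sup_{\theta\in\Theta_0}\mathsf E_\theta s_n\le C_\alpha\{\mathcal E(\Theta_0,\sigma_n)+t\}.$$

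REMARK 3.1. Rescaling gives $t(w\Theta,\sigma_n)=w\,t(\Theta,\sigma_n/w)\ge wt$ for $0<w\le1$. Hence Theorems 3.1 and 3.2 hold for any set $\Theta'$ with $w\Theta\subset\Theta'\subset\Theta$, with $t$ replaced by $t(\Theta',\sigma_n)/w$. This covers the balls of any function space for which the basis is unconditional.

REMARK 3.2. If $\Theta$ is convex, the lower bound is not special to the origin. For $\theta_0\in\Theta/2$ we have $\theta_0+\Theta/2\subset\Theta$, so every honest ball has $\mathsf E_{\theta_0}s_n\ge t/40$.

REMARK 3.3. By Theorem 3.1, one can test $\|\theta-\mu\|\le a$ against $\|\theta-\mu\|\ge a+Ct$ for every $a\ge0$. Thus tolerance in the null hypothesis costs only a constant. This is false for the $\ell^1$ distance; see Kania, Manole, Wasserman and Balakrishnan (2025).

**4. Locating the signal.** A *selector* is a set $S$ of coordinates chosen from the data. The results above rest on the following theorem about an arbitrary prior.

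THEOREM 4.1 (Decomposition of a prior). *There is an absolute constant $c_1\in(0,1)$ with the following property. Let $\sigma_n=1$ and $\lambda\ge1$, and let $\theta$ have a finitely supported distribution on $\{\theta\in\mathbb R^N:\|\theta\|^2\le\lambda\}$. Then there are a selector $S$ and sets $G(\theta)$, which do not depend on the noise, such that:*

(i) $\mathsf E|S|\le5\lambda^2$;

(ii) $\mathsf P\{i\in S\mid\theta\}\ge1/32$ *for every $i\notin G(\theta)$;*

(iii) *if $\theta'$ is an independent copy of $\theta$, then*

$$\mathsf E\prod_{i\in G(\theta)\cap G(\theta')}\cosh(c_1\theta_i\theta_i')\le5 .$$

The expectation in (iii) is the second moment of the likelihood ratio for the signal $c_1^{1/2}\theta_{G(\theta)}$ with random signs. So the theorem splits $\theta$ into a part that can be located and a part that, after shrinkage, cannot be reliably detected.

The selector is explicit. Put the coordinates in random order, and let $m_i$ be the conditional mean of $\theta_i^2$ given the observations that precede $X_i$. Then

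$$S=\{i:\ e^{-X_i^2/2}\le4\lambda m_i\}. \tag{4}$$

This is a weighted Bonferroni rule, as in Genovese, Roeder and Wasserman (2006), with weights learned sequentially.

For a frequentist version, define the *screening radius* $\rho_{\rm scr}$ as the infimum of those $\rho>0$ for which some selector satisfies $|S|\le(\rho/\sigma_n)^4$ and

$$\mathsf P_\theta\{\|\theta_S\|\ge\|\theta\|/2\}\ge3/4\qquad\text{for all }\theta\in\Theta\text{ with }\|\theta\|\ge\rho.$$

THEOREM 4.2 (Screening). (a) *For $0<\delta<1/2$ there is a selector with $|S|\le C_\delta(t/\sigma_n)^4$ and*

$$\inf_{\theta\in\Theta}\mathsf P_\theta\{\|\theta_{S^c}\|\le\delta\|\theta\|+C_\delta t\}\ge1-\delta .$$

(b) *We have $ct\le\rho_{\rm scr}\le Ct$.*

Thus, over every solid body, a rate-optimal test consists of selecting coordinates and applying a $\chi^2$ test to them. For ellipsoids, and more generally for quadratically convex bodies, the coordinates can be fixed in advance and the detection radius is given by Kolmogorov widths [Baraud (2002), Li and Neykov (2023)]. Allowing the coordinates to depend on the data removes that restriction. See Abdalla, Paouris and Vershynin (2026) for other geometric bounds on detection.

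THEOREM 4.3 (Detection and estimation). *Let $\tau=\sigma_n\min(1,\sigma_n/t)$. Then $\mathcal E(\Theta,\tau)\le Ct$.*

In terms of sample sizes with $\sigma=1$, if $n$ observations suffice for detection at radius $t\ge n^{-1/2}$, then $n^2t^2$ observations suffice for estimation within $Ct$. Jia and Polyanskiy (2025) proved such an inequality for compact convex solid bodies, also by extracting a hard prior from the analysis of a thresholding rule. Their accuracy constant is explicit and smaller, but their sample size has an additional logarithm of the effective dimension.

**5. Convex sets without orthosymmetry.** One might expect Theorem 3.3 to hold for all symmetric convex sets. It does not, even if $t$ is replaced by the largest testing radius over all simple null hypotheses.

THEOREM 5.1. *Let $\sigma_n=1$. For every sufficiently large $\rho$ there is a convex polytope $\Theta=-\Theta$ with*

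$$\sup_{\theta_0\in\Theta}t(\Theta-\theta_0,1)\le C\rho,$$

*such that every honest ball has $\mathsf E_\theta s_n\ge\rho^{6/5}/40$ at some $\theta\in\Theta$ with $\|\theta\|\le\rho$.*

The zero estimator has loss at most $\rho$ on $\{\|\theta\|\le\rho\}$. Both classical lower bounds are therefore $O(\rho)$ here, and they miss the true order.

**6. Examples.** *Besov bodies.* Let $\Theta$ be the body $\mathcal B^\varsigma_{p,q}$ of Genovese and Wasserman (2005), with $p,q\ge1$ and $\gamma=\varsigma-(1/p-1/2)_+>1/2$. Its detection radius has order $n^{-2\beta/(4\beta+1)}$, where $\beta=(\varsigma+\gamma)/2$ [Lepski and Spokoiny (1999), Ingster and Suslina (2003)]. Center the ball at an estimator that adapts over the Besov scale, such as that of Birgé and Massart (2001). On a Besov body of the same type with smoothness $\varsigma'$ contained in $\Theta$, the expected radius then has the optimal order

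$$n^{-\varsigma'/(2\varsigma'+1)}+n^{-2\beta/(4\beta+1)}.$$

This equals the estimation rate exactly when $\varsigma'\le\varsigma+\gamma$. The expected radius is $o(n^{-1/4})$ uniformly over $\Theta$. These rates agree with those of Cai and Low (2005, 2006).

*Structured supports.* Let $\mathcal A$ be any family of subsets of $\{1,\ldots,N\}$, such as subtrees of the wavelet tree, clusters or submatrices. The vectors supported in some member of $\mathcal A$ form a solid body, usually nonconvex and unbounded. Every upper bound for detection over this body now gives the same bound for loss estimation and for the excess radius of an honest ball.

*The factor of two.* Honest balls over a Sobolev body of smoothness $s$ cannot adapt beyond smoothness $2s$. The same barrier holds for every solid body. Suppose that $\mathcal E(\Theta,\tau)\ge b\tau^{2s/(2s+1)}$ for $0<\tau\le1$. Theorem 4.3 gives $t\ge b'\sigma_n^{4s/(4s+1)}$ for $\sigma_n\le1$, where $b'>0$ depends only on $b$ and $s$. This is the estimation rate for smoothness $2s$.

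**7. Technical results.** By rescaling, we take $\sigma_n=1$.

7.1. *Preliminaries.* We use two operations on the data.

The first is *splitting*. If $\sum_jw_j^2\le1$, we can generate independent observations $X^{(j)}$ with means $w_j\theta$ and unit noise. To do so, add a weight to make the sum equal to one, take independent standard Normal sequences $Z^{(j)}$, and set $X^{(j)}=w_jX+Z^{(j)}-w_j\sum_lw_lZ^{(l)}$.

The second is *masking*. Replacing the coordinates in a set $H$ by fresh noise gives an observation with mean $\theta_{H^c}$. Both operations keep the mean in $\Theta$.

LEMMA 7.1. (a) *Let $\theta,\theta'$ be independent draws from a finitely supported prior on $\{\theta\in\Theta:\|\theta\|\ge\rho\}$. If $\mathsf E\prod_i\cosh(\theta_i\theta_i')<2$, then $\rho\le t$.*

(b) *If $t<1$, then $\|\theta\|\le t$ on $\Theta$.*

(c) *For some finite $N$, $\sum_{i>N}\theta_i^2\le4t^2$ on $\Theta$.*

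(d) *Let $H$ index the $\lfloor4t^4\rfloor$ coordinates of $\mu$ that are largest in absolute value. For $\theta\in\Theta$,*

$$\|\mu_{H^c}\|\le\|\theta-\mu\|+t,\qquad\|\theta_{H^c}\|\le2\|\theta-\mu\|+t. \tag{5}$$

PROOF. Part (a) is the usual mixture bound [Ingster and Suslina (2003)]. Give the coordinates independent random signs. The resulting mixture has $\chi^2$ divergence $\mathsf E\prod_i\cosh(\theta_i\theta_i')-1<1$ from $\mathsf P_0$. Its total variation distance from $\mathsf P_0$ is thus below $1/2$, so no test satisfies the condition in (2).

Applying (a) to a point mass and using $\cosh x\le e^{x^2/2}$ gives

$$\theta\in\Theta,\quad\sum_i\theta_i^4\le1\qquad\Longrightarrow\qquad\|\theta\|\le t. \tag{6}$$

If $t<1$ and $\|\theta\|>t$, shrinking $\theta$ to have norm in $(t,1]$ contradicts (6). This proves (b).

If (c) fails, then for every $M$ the set $\Theta$ contains $M$ disjointly supported vectors of norm $2t$. For the uniform prior on these, the expectation in (a) is at most $1+e^{4t^2}/M$. This contradicts (a) for large $M$.

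For (d), put $v_i=\min\{|\theta_i|,1/(2t)\}$. If $\|v\|>2t$, shrinking $v$ to norm $2t$ contradicts (6). Hence $\sum v_i^4\le1$, and (6) gives $\|v\|\le t$. So at most $4t^4$ coordinates of $\theta$ exceed $1/(2t)$ in absolute value, and the others have norm at most $t$. Since $\mu_H$ is a best $\lfloor4t^4\rfloor$-term approximation of $\mu$, the first inequality in (5) follows. The second follows from the triangle inequality. □

LEMMA 7.2. *If $Y\sim N(v,I_k)$ and $\hat a=(\|Y\|^2-k)_+^{1/2}$, then $\mathsf E(\hat a-\|v\|)^2\le6\sqrt k$.*

PROOF. Put $a=\|v\|$ and $Q=\|Y\|^2-k-a^2$. Then $\mathsf EQ^2=2k+4a^2$ and $(\hat a-a)^2\le\min(|Q|,Q^2/a^2)$. Use the first bound if $a^2\le\sqrt k$ and the second otherwise. □

In the next lemma $Z$ is a scalar standard Normal with density $\phi$. For $L\ge2$, define

$$h_L(y)=\min(e^{y^2/8},L),\qquad\bar h_L(y)=h_L(y)-\mathsf Eh_L(Z),\qquad\psi(a)=e^{a^2/32}-1.$$

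LEMMA 7.3. (a) *If $f$ is even and $0\le f\le B$, then $|\mathsf Ef(a+Z)-\mathsf Ef(Z)|\le Ba^2$.*

(b) *There are absolute constants $c_0\in(0,1)$ and $C_0$, and functions $g_{a,L}\le\bar h_L$, such that*

$$\operatorname{Var}g_{a,L}(a+Z)\le C_0,\qquad\mathsf Eg_{a,L}(a+Z)\ge c_0\psi(a)\mathbb 1\{L\ge e^{a^2/32}\}.$$

PROOF. The function $a\mapsto\mathsf Ef(a+Z)$ is smooth and even. Its second derivative $\mathsf Ef(a+Z)(Z^2-1)$ is at most $2B$ in absolute value. This proves (a).

For (b), first let $|a|\le6$ and take $g_{a,L}=\bar h_L$. The variance is at most $\mathsf Ee^{(a+Z)^2/4}=\sqrt2e^{a^2/2}\le\sqrt2e^{18}$. For $a,u\ge0$,

$$\frac{\partial}{\partial a}\mathsf P\{|a+Z|>u\}=2\phi(u)e^{-a^2/2}\sinh(ua)\ge2u\phi(u)\,ae^{-a^2/2}.$$

Also, $h_L$ is nondecreasing on $[0,\infty)$ and $h_L'(u)\ge u/4$ on $[0,1]$. Therefore

$$\mathsf E\bar h_L(a+Z)\ge(1-e^{-a^2/2})\int_0^1\frac{u^2}2\phi(u)\,du.$$

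For a small enough $c_0$, this is at least $c_0\psi(a)$ on $|a|\le6$.

Now let $|a|>6$. Put $b=\min(L,e^{a^2/32})\ge2$ and

$$g_{a,L}(y)=b\,\mathbb 1\{|y|\ge|a|/2\}-\mathsf Eh_L(Z)\le\bar h_L(y).$$

We have $\mathsf P\{|a+Z|<|a|/2\}\le e^{-a^2/8}<0.02$ and $\mathsf Eh_L(Z)\le2/\sqrt3<1.16$. The variance is thus at most $b^2e^{-a^2/8}\le1$. The mean is at least $0.98b-1.16\ge0.4b$. □

7.2. *The decomposition.* The coordinates missed by (4) depend on the noise, while a prior for a testing bound must not. Steps 3 and 4 below remove this dependence. They use a random partition of the coordinates, a device familiar from decoupling [de la Peña and Giné (1999)].

PROOF OF THEOREM 4.1. A coordinate that vanishes almost surely can be put in every $G(\theta)$ and never selected. We discard such coordinates.

*Step 1: the selector.* Let $\xi=(\xi_1,\ldots,\xi_N)$ be independent uniform variables on $(0,1]$, independent of $(\theta,Z)$. Let $\mathcal F_i$ be generated by $\xi$ and the $X_j$ with $\xi_j<\xi_i$. Note that $Z_i$ is independent of $(\theta,\mathcal F_i)$. Put

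$$m_i=\mathsf E(\theta_i^2\mid\mathcal F_i)>0,\qquad p_i=4\lambda m_i,\qquad\kappa_i=\mathbb 1\{p_i\le e^{-\theta_i^2/2}\}.$$

Define $S$ by (4), and let

$$G(\theta)=\{i:\ \mathsf P\{\kappa_i=0\mid\theta\}\le1/16\}.$$

By Lemma 7.3(a) and the Normal tail bound, $\mathsf P\{i\in S\mid\mathcal F_i\}\le p_i+m_i\le5\lambda m_i$. Summing proves (i).

If $\kappa_i=0$ and $|X_i|\ge|\theta_i|$, then $i\in S$. The event $|X_i|\ge|\theta_i|$ has probability at least $1/2$ given $(\theta,\mathcal F_i)$. This proves (ii).

*Step 2: truncated scores.* Put

$$L_i=2p_i^{-1/2}=(\lambda m_i)^{-1/2},\qquad U_i=\mathbb 1\{p_i\le1\}\bar h_{L_i}(X_i),\qquad x_i=c_0\psi(\theta_i).$$

When we average over $\theta$, the scores $U_i$ are nearly centered. Indeed, Lemma 7.3(a), applied to $h_{L_i}$ and $h_{L_i}^2$, gives

$$|\mathsf E(U_i\mid\mathcal F_i)|\le L_im_i=(m_i/\lambda)^{1/2},\qquad\operatorname{Var}(U_i\mid\mathcal F_i)\le\sqrt2+L_i^2m_i\le4. \tag{7}$$

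When we fix $\theta$, they have positive drift. On $\{p_i\le1\}$, let $D_i$ be $g_{\theta_i,L_i}(X_i)$ minus its conditional mean given $(\theta,\mathcal F_i)$. Otherwise let $D_i=0$. If $\kappa_i=1$, then $p_i\le1$ and $L_i\ge e^{\theta_i^2/32}$. Lemma 7.3(b) therefore gives

$$U_i\ge x_i\kappa_i+D_i,\qquad\mathsf E(D_i\mid\theta,\mathcal F_i)=0,\qquad\mathsf E(D_i^2\mid\theta,\mathcal F_i)\le C_0. \tag{8}$$

Fix an integer $K\ge1$ and form the blocks $B_l=\{i:(l-1)/K<\xi_i\le l/K\}$ for $1\le l\le K$. Let $\mathcal G_l$ be generated by $\xi$ and the observations in $B_1,\ldots,B_l$. If weights $(\omega_i)_{i\in B_l}$ are $\mathcal G_{l-1}$-measurable and $\sum\omega_i^2\le1$, then

$$\mathsf E\Big[\Big(\sum_{i\in B_l}\omega_iU_i\Big)^2\,\Big|\,\mathcal G_{l-1}\Big]\le9,\qquad\mathsf E\Big[\Big(\sum_{i\in B_l}\omega_iD_i\Big)^2\,\Big|\,\theta,\mathcal G_{l-1}\Big]\le C_0. \tag{9}$$

The second bound follows from the orthogonality of martingale differences. For the first, split the sum into its martingale and predictable parts. By (7), the martingale part has conditional second moment at most $4$. The square of the predictable part is at most $\sum_{i\in B_l}m_i/\lambda$, whose conditional mean is at most $\mathsf E(\|\theta\|^2\mid\mathcal G_{l-1})/\lambda\le1$.

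*Step 3: a bound on products.* In this step we condition on $\xi$. Add a dummy index $0$, with $x_0=\kappa_0=1$, and write $B_l^+=B_l\cup\{0\}$. For $I=(i_1,\ldots,i_K)\in B_1^+\times\cdots\times B_K^+$, put

$$x_I=\prod_lx_{i_l},\qquad\kappa_I=\prod_l\kappa_{i_l},\qquad q_I=\mathsf P\{\kappa_I=1\mid\theta,\xi\},\qquad a_I=\mathsf E(x_Iq_I^2\mid\xi).$$

We claim that, for an absolute constant $C_1>0$,

$$\sum_Ia_I^2\le e^{C_1K}. \tag{10}$$

We build a nonnegative statistic by summing out one index at a time. Start from $W_0(I)=a_I$. For $1\le l\le K$ and $J=(i_{l+1},\ldots,i_K)$, define

$$A_l(J)=\Big(\sum_{i\in B_l^+}W_{l-1}(i,J)^2\Big)^{1/2},\qquad\omega_i(J)=\frac{W_{l-1}(i,J)}{A_l(J)},$$

$$W_l(J)=A_l(J)\Big[1+\Big(\sum_{i\in B_l}\omega_i(J)U_i\Big)_+\Big],$$

with $0/0=0$. The weights $\omega_i(J)$ are nonnegative and $\mathcal G_{l-1}$-measurable. By (9), $\mathsf E[W_l(J)^2\mid\mathcal G_{l-1}]\le16A_l(J)^2$. Summing over $J$ and iterating shows that the final scalar $W_K$ satisfies

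$$\mathsf E(W_K^2\mid\xi)\le16^K\sum_Ia_I^2. \tag{11}$$

For a lower bound, put $M_l(J)=\sum_{i\in B_l}\omega_i(J)D_i$. By (8),

$$1+\sum_{i\in B_l}\omega_i(J)x_i\kappa_i\le\Big[1+\Big(\sum_{i\in B_l}\omega_i(J)U_i\Big)_+\Big]\big(1+|M_l(J)|\big).$$

Since $A_l(J)\ge W_{l-1}(0,J)$, it follows that

$$W_l(J)\ge\frac{\sum_{i\in B_l^+}W_{l-1}(i,J)\,x_i\kappa_i}{1+|M_l(J)|}.$$

All terms are nonnegative, so we may iterate:

$$W_K\ge\sum_I\frac{a_Ix_I\kappa_I}{\Gamma_I},\qquad\Gamma_I=\prod_{l=1}^K\big(1+|M_l(i_{l+1},\ldots,i_K)|\big).$$

The $l$th factor of $\Gamma_I$ is determined by $(\theta,\mathcal G_l)$. Successive conditioning in (9) gives $\mathsf E(\Gamma_I\mid\theta,\xi)\le b_0^K$, where $b_0=1+\sqrt{C_0}$. By the Cauchy–Schwarz inequality,

$$q_I^2\le\mathsf E(\kappa_I/\Gamma_I\mid\theta,\xi)\,\mathsf E(\Gamma_I\mid\theta,\xi).$$

Hence $\mathsf E(W_K\mid\xi)\ge b_0^{-K}\sum_Ia_I^2$. Comparison with (11) gives $\sum_Ia_I^2\le(4b_0)^{2K}$, which is (10).

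*Step 4: removing the blocks.* Run the construction of Step 1 twice with signal $\theta$ and twice with the independent signal $\theta'$. Use the same $\xi$ and four independent noise vectors. Let $\chi_i$ be the product of the four resulting indicators $\kappa_i$, and put $x_i'=c_0\psi(\theta_i')$. Define

$$Q=\sum_{l=1}^K\log\Big(1+\sum_{i\in B_l}x_ix_i'\chi_i\Big).$$

Expanding the product $e^Q$ shows that $\mathsf E(e^Q\mid\xi)=\sum_Ia_I^2$. Let $\bar Q=\mathsf E(Q\mid\theta,\theta')$. By (10) and Jensen's inequality,

$$\mathsf Ee^{\bar Q}\le e^{C_1K}. \tag{12}$$

Now fix $\theta$ and $\theta'$. For $i\in G(\theta)\cap G(\theta')$, put $v_i=\log(1+x_ix_i')$, and let $V$ be the sum of these numbers. Each such $i$ has $\chi_i=1$ with probability at least $3/4$. We claim that

$$\bar Q\ge\frac K{80}\log\Big(1+\frac{20V}K\Big). \tag{13}$$

Let $H$ index the $\lceil K/4\rceil$ largest $v_i$, or all of them if there are fewer. Let $H'$ index the rest.

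Suppose first that $\sum_Hv_i\ge V/2$. A given $i\in H$ shares its block with another member of $H$ with probability at most $1/4$. So with probability at least $1/2$ it is the only member of $H$ in its block and has $\chi_i=1$. That block then contributes at least $v_i$ to $Q$. Hence $\bar Q\ge V/4$, which implies (13).

Otherwise $\sum_{H'}v_i>V/2$, and $v_i\le4V/K$ on $H'$. Put $b=20V/K$, and call $B_l$ light if $\sum_{H'\cap B_l}v_j\le b$. For a given $i\in H'$, the corresponding sum over its own block has mean at most $5V/K$. So with probability at least $1/2$ its block is light and $\chi_i=1$. On a light block, concavity gives

$$\log\Big(1+\sum_{i\in B_l}x_ix_i'\chi_i\Big)\ge\log\Big(1+\sum_{i\in H'\cap B_l}v_i\chi_i\Big)\ge\frac{\log(1+b)}b\sum_{i\in H'\cap B_l}v_i\chi_i.$$

Thus $\bar Q\ge(V/4)\log(1+b)/b$, which is (13).

*Step 5: conclusion.* The variable $V$ does not depend on $K$. Choose $\Lambda\ge1$ with $\log(1+20\Lambda)\ge80(C_1+1)$. By (12), (13) and Markov's inequality, $\mathsf P\{V\ge\Lambda K\}\le e^{-K}$ for every $K\ge1$. Therefore

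$$\mathsf Ee^{V/(2\Lambda)}\le\sum_{K\ge0}e^{(K+1)/2-K}\le5.$$

Keeping only the diagonal terms in the product of two power series gives

$$c_0^2\psi(a)\psi(a')\ge c_0^2\sum_{j\ge1}\frac{(aa'/32)^{2j}}{(j!)^2}\ge\cosh(c_0aa'/32)-1.$$

Finally, convexity of $\log\cosh$ gives

$$\cosh(\eta y)\le(\cosh y)^\eta,\qquad0\le\eta\le1. \tag{14}$$

With $c_1=c_0/(64\Lambda)$, the product in (iii) is therefore at most $e^{V/(2\Lambda)}$. □

7.3. *Screening at a known scale and estimating the norm.* We first reduce Theorems 3.1, 4.2(a) and 4.3 to a finite-dimensional case. If $t<1$, they follow from Lemma 7.1(b) by taking $T_\mu=\|\mu\|$, $S=\varnothing$ and $\hat\theta=0$.

If $t\ge1$, project $\Theta$ on the first $N$ coordinates, with $N$ from Lemma 7.1(c). This moves each $\theta$ by at most $2t$, and the remaining coordinates of $\mu$ are known. The projected body is a subset of $\Theta$, so its detection radius is at most $t$, and Lemma 7.1 holds for it with the same $t$. In this subsection and in the proofs of those three results, we therefore assume that $\Theta\subset\mathbb R^N$ and that $t\ge1$ is an upper bound on its detection radius.

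LEMMA 7.4. *If the prior in Theorem 4.1 is supported in $\Theta$, then $\mathsf E\|\theta_{G(\theta)}\|^2\le9t^2/c_1$.*

PROOF. Suppose that the event $\|\theta_{G(\theta)}\|^2\ge y$ has probability $p>0$. Put $\eta=1/\{2\log(5/p^2)\}$, and consider the law of $(\eta c_1)^{1/2}\theta_{G(\theta)}$ given this event. It is a prior on $\Theta$. By Theorem 4.1(iii), (14) and Jensen's inequality, the expectation in Lemma 7.1(a) is at most $(5/p^2)^\eta=e^{1/2}<2$. Hence $\eta c_1y\le t^2$, that is, $p\le\sqrt5\exp\{-c_1y/(4t^2)\}$. Integrate over $y$. □

LEMMA 7.5. *Let $0<\delta<1/2$. For every $R\ge C_\delta t$ there is a selector $S_R$ with $|S_R|\le C_\delta t^4$ and*

$$\sup_{\theta\in\Theta,\ \|\theta\|\le R}\mathsf P_\theta\{\|\theta_{S_R^c}\|>\delta R\}\le\delta.$$

PROOF. Choose an integer $m$ with $(31/32)^m\le\delta^3/8$. Put $\lambda=72t^2/(c_1\delta^3)$ and $k=20m\lambda^2/\delta$. Assume that $R^2\ge m\lambda$, and put $w=\sqrt\lambda/R$.

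Fix a finitely supported prior on $\{\theta\in\Theta:\|\theta\|\le R\}$. Split the data into $m$ observations with mean $w\theta$. Apply to each, independently, the selector of Theorem 4.1 for the law of $w\theta$. Let $S$ be the union of the results. Then $\mathsf E|S|\le5m\lambda^2$. By Theorem 4.1(ii) and Lemma 7.4,

$$\mathsf E\|w\theta_{S^c}\|^2\le9t^2/c_1+(31/32)^m\lambda\le\delta^3\lambda/4.$$

So each of the events $|S|>k$ and $\|\theta_{S^c}\|>\delta R$ has probability at most $\delta/4$. Replace $S$ by the empty set when $|S|>k$. The resulting selector has Bayes failure probability at most $\delta/2$.

There are finitely many sets of size at most $k$. The randomized rules for choosing one form a convex, weak* compact subset of a finite product of copies of $L^\infty(\mathbb R^N)$. The failure probability at each $\theta$ is affine and continuous on this subset. By the minimax theorem of Fan (1953), the minimax failure probability is attained and equals the supremum of the Bayes failure probabilities over finitely supported priors. □

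LEMMA 7.6. *Theorem 3.1 holds for $\mu=0$.*

PROOF. Let $d_*$ be the infimum of those $d$ for which some nonnegative statistic estimates $\|\theta\|$ within $d$ with probability at least $3/4$ throughout $\Theta$. The statistic $\|X\|$ shows that $d_*<\infty$.

Let $d>d_*$. Split the data into $k$ observations with mean $\theta/\sqrt k$, apply such a statistic to each, and multiply the median by $\sqrt k$. By Hoeffding's inequality, the result $T^{(k)}$ satisfies

$$\mathsf P_\theta\{|T^{(k)}-\|\theta\||>\sqrt k\,d\}\le e^{-k/8}. \tag{15}$$

In particular, $T^{(25)}$ has error at most $5d$ with probability at least $19/20$.

We use screening to improve the accuracy $d$. Take $\delta=1/88$ and $d>\max(d_*,C_\delta t)$, with $C_\delta$ from Lemma 7.5. Split the data into four observations with mean $\vartheta=\theta/2$, and use them in turn:

1. From the first, compute $T^{(25)}$. Let $R$ be the least multiple of $d$ that is at least $T^{(25)}+5d$.
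2. From the second, compute $S=S_R$. Write $a=\|\vartheta_S\|$ and $b=\|\vartheta_{S^c}\|$.
3. From the coordinates in $S$ of the third, compute $\hat a$ as in Lemma 7.2.
4. Mask $S$ in the fourth, compute $T^{(25)}$, and let $\hat b$ be the minimum of this value and $\delta R$.

With probability at least $1-3/20-\delta\ge3/4$,

$$R\le\|\vartheta\|+11d,\qquad b\le\delta R,\qquad|\hat a-a|\le Ct,\qquad|\hat b-b|\le\min(5d,\delta R).$$

On this event consider $E=|(a^2+\hat b^2)^{1/2}-\|\vartheta\||$. If $\|\vartheta\|\le11d$, then $E\le\delta R\le22\delta d$. Otherwise $R\le2\|\vartheta\|$, and

$$E\le\frac{|\hat b^2-b^2|}{\|\vartheta\|}\le\frac{5d\cdot2\delta R}{\|\vartheta\|}\le20\delta d.$$

Hence $2(\hat a^2+\hat b^2)^{1/2}$ estimates $\|\theta\|$ within $44\delta d+Ct$. This shows that $d_*\le d/2+Ct$. Letting $d$ decrease to $\max(d_*,C_\delta t)$ gives $d_*\le Ct$.

To obtain Gaussian tails we intersect intervals, as in Devroye, Lerasle, Lugosi and Oliveira (2016). Take $d=d_*+t$. Let $I_k$ be the closed interval with center $T^{(k)}$ and half-length $\sqrt k\,d$. Let $T_0$ be the left endpoint of $\bigcap_{l\ge k}I_l$ for the least $k$ that makes this set nonempty. If $\|\theta\|\in I_l$ for all $l\ge k$, then $|T_0-\|\theta\||\le2\sqrt k\,d$. By (15), that condition fails with probability at most $9e^{-k/8}$. This gives (3) after enlarging $C$. □

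7.4. *Proofs of the remaining theorems.*

PROOF OF THEOREM 3.1. Let $H$ be as in Lemma 7.1(d). Put $L=\|\theta-\mu\|$ and $b=\|\theta_{H^c}\|$. Mask $H$ and apply Lemma 7.6 to obtain an estimator $\hat b$ of $b$. Define $T_\mu=Q_+^{1/2}$, where

$$Q=\|(X-\mu)_H\|^2-|H|+\hat b^2-2\langle\mu_{H^c},X\rangle+\|\mu_{H^c}\|^2.$$

Then

$$Q-L^2=2\langle(\theta-\mu)_H,Z\rangle+(\|Z_H\|^2-|H|)+(\hat b^2-b^2)-2\langle\mu_{H^c},Z\rangle.$$

Let $u\ge1$ and $s=Cut\ge t$. Use Lemma 7.6, the Normal and $\chi^2$ tail bounds, and $|H|\le4t^4$. Outside an event of probability $8e^{-u^2}$, the four terms are bounded in absolute value by $2sL$, $s^2$, $s(2b+s)$ and $2s\|\mu_{H^c}\|$. By (5),

$$|Q-L^2|\le8sL+6s^2.$$

Since $|T_\mu-L|\le\min\{|Q-L^2|^{1/2},|Q-L^2|/L\}$, we get $|T_\mu-L|\le14s$. Enlarging $C$ gives (3). □

PROOF OF THEOREM 3.2. Put $w=(1+1/\varepsilon)^{-1/2}\ge\sqrt{\varepsilon/2}$. The observation $wX''$ has mean $w\theta\in\Theta$ and unit noise, and it is independent of $\hat\theta$. Compute $T_{w\hat\theta}$ from it and set

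$$s_n=(T_{w\hat\theta})_+/w+\Delta.$$

Both assertions follow from (3) conditionally on $\hat\theta$. For the first take $u^2=\log(2/\alpha)$, and for the second integrate over $u$. □

PROOF OF THEOREM 3.3. (a) Apply Theorem 3.2 with $\varepsilon=1$ to the estimator $\sqrt2\,\hat\theta(X'/\sqrt2)$. Its risk is at most $\sqrt2\,r(\theta/\sqrt2)\le\sqrt2\,r(\theta)$. Also, $t\le r(0)\le r(\theta)$.

(b) We may assume that $r(0)<\infty$. Reject $\theta=0$ if $0\notin\mathcal D_n$ or $s_n>10r(0)$. The type I error is at most $\alpha+1/10$. If $\|\theta\|>20r(0)$, acceptance implies $\theta\notin\mathcal D_n$, so the type II error is at most $\alpha$. Hence $t\le20r(0)$.

To construct the estimator, put $w_k=1/(2k^{3/2})$, so that $\sum_kkw_k^2<1$. Split the data into independent groups, the $k$th consisting of $k$ observations with mean $w_k\theta$. Compute the confidence ball from each observation and multiply it by $1/w_k$. Let $E_k$ be the event that more than half of the balls in group $k$ contain $\theta$. Hoeffding's inequality gives $\mathsf P_\theta(E_k^c)\le e^{-k/6}$.

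Enlarge every radius by $r(0)$, and let $\mathcal C_k$ be the set of points lying in more than half of the enlarged balls of group $k$. Any two points of $\mathcal C_k$ lie in a common ball. So the diameter of $\mathcal C_k$ is at most $d_k$, twice the largest enlarged radius in the group, and $\mathsf E_\theta d_k\le6k^{5/2}r(\theta)$.

Fix a dense sequence in $\ell^2$. Take the least $k$ for which $\bigcap_{l\ge k}\mathcal C_l$ contains a term of the sequence, and let $\hat\theta$ be the first such term. Let $k_*$ be the least $k$ such that $E_l$ holds for all $l\ge k$; it is finite almost surely. Since $\bigcap_{l\ge k_*}\mathcal C_l$ contains a neighborhood of $\theta$, both $\hat\theta$ and $\theta$ lie in $\mathcal C_{k_*}$. For $k\ge2$, the event $k_*=k$ implies $E_{k-1}^c$, which is independent of $d_k$. Thus

$$\mathsf E_\theta\|\hat\theta-\theta\|\le\sum_{k\ge1}e^{-(k-1)/6}\,6k^{5/2}r(\theta)\le Cr(\theta).\qquad\square$$

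PROOF OF THEOREM 4.2. (a) Split the data into two observations with mean $\vartheta=\theta/\sqrt2$. By Lemma 7.6, the first yields a multiple $R$ of $t$ that is large enough for Lemma 7.5 with parameter $\delta/2$ and satisfies

$$\|\vartheta\|\le R\le\|\vartheta\|+C_\delta t$$

with probability at least $1-\delta/2$. Apply that lemma to the second observation.

(b) Part (a) with $\delta=1/4$ gives $\rho_{\rm scr}\le Ct$. Conversely, let $\rho$ satisfy the condition defining $\rho_{\rm scr}$. Split the data as in (a). Select $S$ from the first observation, compute $\hat a$ of Lemma 7.2 on $S$ from the second, and reject if $\hat a>7\rho$. The type I error is at most $6/49$. If $\|\theta\|\ge40\rho$, then $\|\vartheta_S\|>14\rho$ with probability at least $3/4$, so the type II error is at most $1/4+6/49$. The two errors sum to less than $1/2$, so $t\le40\rho$. □

PROOF OF THEOREM 4.3. Here $\tau=1/t\le1$, and $\mathcal E=\mathcal E(\Theta,\tau)$ is finite because $N$ is finite. Split data of noise level $\tau$ into three observations with mean $\vartheta=\theta/\sqrt3$.

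From the first, compute an estimator $\mu$ with $\mathsf E\|\mu-\vartheta\|\le\mathcal E+t$, and form $H$ as in Lemma 7.1(d). By (5), $\mathsf E\|\vartheta_{H^c}\|\le2\mathcal E+3t$.

In the second, raise the noise level to one and mask $H$. Apply Theorem 4.2(a) with $\delta=1/16$ to obtain $S$. Allowing for its failure event,

$$\mathsf E\|\vartheta_{(H\cup S)^c}\|\le2\delta(2\mathcal E+3t)+Ct.$$

Estimate $\theta$ by $\sqrt3$ times the third observation restricted to $H\cup S$. Since $|H\cup S|\le Ct^4$, the noise contributes at most $C\tau t^2=Ct$ to the risk. Hence $\mathcal E\le(\sqrt3/4)\mathcal E+Ct$, and the result follows. □

PROOF OF THEOREM 5.1. Put $R=\rho^{6/5}$, $M=\lceil e^{3R^2}\rceil$ and $m=\lceil R^{8/3}\rceil$. Draw $u_1,\ldots,u_{2M}$ independently and uniformly from $\{\pm m^{-1/2}\}^m$. With $e_j$ the standard basis of $\mathbb R^M$, define

$$\theta^{(j)}=(Re_j,\rho u_j)\quad(j\le M),\qquad\theta^{(j)}=(0,\rho u_j)\quad(M<j\le2M).$$

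Let $\Theta$ be the convex hull of the points $\pm\theta^{(j)}$. Let $P_1$ and $P_2$ be the uniform mixtures of the laws $\mathsf P_{\theta^{(j)}}$ over $j\le M$ and $j>M$, respectively. We claim that, with probability tending to one as $\rho\to\infty$,

$$\max_{j\ne k}|\langle u_j,u_k\rangle|\le4R/\sqrt m\le4\rho^2/R^2,\qquad\mathrm{TV}(P_1,P_2)\le1/4. \tag{16}$$

By Hoeffding's inequality, the first condition fails with probability at most $4M^2e^{-8R^2}$.

For the second, let $P$ be the mixture of $\mathsf P_{(0,\rho u)}$ over all $u\in\{\pm m^{-1/2}\}^m$, and let $f_j=d\mathsf P_{\theta^{(j)}}/dP$. For $j\ne k$, the average of $\int f_jf_k\,dP$ over $u_j$ and $u_k$ equals one. Since $dP/d\mathsf P_0\ge e^{-\rho^2/2}$, we also have $\int f_j^2\,dP\le e^{R^2+3\rho^2/2}$. So the expected $\chi^2$ divergences of $P_1$ and $P_2$ from $P$ are at most $e^{R^2+3\rho^2/2}/M\to0$. This proves the claim. Fix vectors satisfying (16).

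A difference of two points of $\Theta$ has the form $(Rx,v)$, where $v=\rho\sum_jz_ju_j$, $\sum_j|z_j|\le2$ and $x=(z_1,\ldots,z_M)$. By (16),

$$\|v\|^2\ge\rho^2(\|x\|^2-16\rho^2/R^2),$$

so $\|(Rx,v)\|^2\le2R^2\|v\|^2/\rho^2+16\rho^2$. If the difference has norm at least $A\rho$, with $A>4$, then

$$\|v\|^2\ge\frac{(A^2-16)\rho^4}{2R^2}\ge\frac{(A^2-16)\sqrt m}4.$$

For a large absolute constant $A$, Lemma 7.2 applied to the last $m$ coordinates of $X-\theta_0$ gives a test with total error at most $1/2$. Thus $t(\Theta-\theta_0,1)\le A\rho$ for all $\theta_0\in\Theta$.

Finally, take an honest ball and let $b=\max_{j>M}\mathsf E_{\theta^{(j)}}s_n$. Under $P_2$, the ball lies inside $\{\|\theta\|\le\rho+20b\}$ with probability at least $1-\alpha-1/10\ge0.7$. If $\rho+20b<R$, this event has probability at most $\alpha\le0.2$ under $P_1$, contradicting (16). Hence $b\ge(R-\rho)/20\ge R/40$ for large $\rho$. □

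**8. Discussion.** Over solid bodies, the problem of adaptive $\ell^2$ confidence balls reduces to adaptive estimation and to the testing of one simple hypothesis. The radius $\sigma_nn^{1/4}$ of the classical pivot is the cost of estimating the loss on all $n$ coordinates. Theorem 4.2 shows that on the order of $(t/\sigma_n)^4$ coordinates suffice, provided the data are allowed to choose them.

The results describe what is statistically possible. The constants from the proof are very large, the procedures are randomized, and the selector in Lemma 7.5 comes from a minimax argument that gives no efficient algorithm. To use Theorem 3.2 for a particular body, one still needs an upper bound on its detection radius. We have also assumed that $\sigma$ is known. Some information about $\sigma$ is necessary at this level of generality, as Baraud (2004) shows for $\Theta=\mathbb R^n$.

By Theorem 5.1, a theory for general convex sets must involve more than estimation rates and simple testing radii. A natural candidate is the screening radius with coordinate sets replaced by subspaces. Our proof uses the positivity of the terms in Step 3 of Section 7.2, and we do not know whether it has an analogue for subspaces.
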